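\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scattering below the energy space by mollification]{Scattering below the energy space for the two dimensional nonlinear Schr\"odinger equation by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Miao and Zheng on global well-posedness and scattering below $H^1(\R^2)$ for the defocusing equation $iu_t+\Delta u=\lambda_1|u|^{p_1}u+\lambda_2|u|^{p_2}u$. In place of the I-method, we follow the energy of an ordinary mollification of the solution, at all small scales at once. As in the Constantin--E--Titi proof of energy conservation for the Euler equations, its increment is cubic in the finite differences of the solution, and these differences are controlled by an $L^2$ Strichartz estimate. No rescaling, paraproduct or fractional chain rule is needed. The argument covers all real $2<p_1\le p_2$ and all $s<1$ with $(1-s)\max\{p_2+1,2p_2-3\}<1$, which contains the ranges of Miao and Zheng.
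\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns rough solutions of the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta)u=f(u),\quad (t,x)\in\R\times\R^2,\\
u(0,x)=u_0(x)\in H^s(\R^2),
\end{cases}
\end{equation}
where $u$ is complex valued and
\begin{equation}\label{f}
f(u)=\lambda_1|u|^{p_1}u+\lambda_2|u|^{p_2}u,\qquad \lambda_1\ge0,\quad\lambda_2>0,\quad 2<p_1\le p_2.
\end{equation}
Throughout, $p:=p_2$ is the larger exponent and $s_c:=1-\frac2p$. For a single power, the map $u\mapsto\theta^{2/p}u(\theta^2t,\theta x)$ preserves both the equation and the $\dot H^{s_c}$ norm of the data. Two distinct powers admit no such symmetry. In either case, $H^1$ solutions conserve the mass $\|u(t)\|_2^2$ and the energy
\[
E(u)=\int_{\R^2}\Big(\tfrac12|\nabla u|^2+\sum_{j=1}^2\tfrac{\lambda_j}{p_j+2}|u|^{p_j+2}\Big)dx .
\]

For a single power, the local theory in $H^s$, $s\ge s_c$, is due to Cazenave and Weissler \cite{CW}, and scattering in $H^1(\R^2)$ is due to Nakanishi \cite{Na}. When $s<1$ the energy may be infinite. Large data in this regime were first handled by Bourgain's Fourier truncation method \cite{Bo}, and then by the I-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT02}. The latter authors reached scattering in three dimensions by coupling the I-method with their interaction Morawetz estimate \cite{CKSTT04}.

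The planar form of that estimate was found by Colliander, Grillakis and Tzirakis \cite{CGT} and by Planchon and Vega \cite{PV}. For $f(u)=|u|^{2k}u$ with an integer $k\ge2$, it led in \cite{CGT} to scattering for $s>1-\frac1{4k-3}$. For these polynomial nonlinearities the whole range $s>s_c$ is now known, by work of Dodson \cite{Do} for radial data and of Wang \cite{Wa} in general; see also Su and Zhao \cite{SZ} for the cubic equation on $\R^3$. Those proofs rest on multilinear frequency analysis. General real powers were treated by Visan and Zhang \cite{VZ} in dimensions $d\ge3$, and their threshold was recently lowered by Ma, Miao, Song and Zheng \cite{MMSZ}. In the plane, real powers and sums of two powers were treated by Miao and Zheng \cite{MZ}. Their main theorem gives global well-posedness and scattering for $f(u)=|u|^pu$ when
\begin{equation}\label{MZrange}
p\ge\tfrac{11}4,\qquad \max\big\{\tfrac{1+s_c}2,\ \tfrac p{p+1},\ 2\sqrt{s_c}-s_c\big\}<s<1.
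\end{equation}

The proof in \cite{MZ} works with $E(Iu)$, where the multiplier $I$ maps $H^s$ to $H^1$. One rescales the solution, bounds Strichartz norms of $\nabla Iu$ by a local bootstrap, and estimates $If(u)-f(Iu)$ through the fractional chain rule and the paraproduct commutator bound of \cite{VZ}. A second bootstrap then couples this with the Morawetz estimate. Our aim is to replace these steps by one Taylor expansion and one continuity argument. We prove the following.

\begin{theorem}\label{main}
Let $f$ be as in \eqref{f}, and suppose that
\begin{equation}\label{range}
1-\frac1{\max\{p+1,\,2p-3\}}<s<1 .
\end{equation}
For every $u_0\in H^s(\R^2)$, problem \eqref{nls} has a unique solution $u\in C(\R;H^s)$, and
\[
\sup_{t\in\R}\|u(t)\|_{H^s}\le C\big(\|u_0\|_{H^s}\big).
\]
The map $u_0\mapsto u$ is continuous from $H^s$ to $L^\infty(\R;H^s)$. Moreover, there are unique $u_\pm\in H^s(\R^2)$ with
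\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^s}=0.
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorems 1.1--1.4 of \cite{MZ}. Indeed, for $s<1$, condition \eqref{range} says that
\[
s>\tfrac p{p+1}\qquad\text{and}\qquad s-s_c>3s_c(1-s).
\]
All four theorems assume the first inequality for the largest exponent $p$, so that $0<s-s_c<1$. Theorems 1.1 and 1.4 there also assume $s>2\sqrt{s_c}-s_c$, that is, $(s-s_c)^2>4s_c(1-s)$. Theorem 1.2 assumes the stronger condition $3(s-s_c)^2>2(1+6s_c)(1-s)$, and Theorem 1.3 assumes $s>\frac{5s_c}{4s_c+1}$. In each case $s-s_c>4s_c(1-s)$, and the second inequality follows.
\end{remark}

\begin{remark}
For $p=3$, \eqref{range} reads $s>\frac34$, while \eqref{MZrange} requires $s>0.82\ldots$. For $2<p<\frac{11}4$ we obtain scattering where \cite{MZ} obtains polynomial growth. For $p=2k\ge4$ we recover the threshold of \cite{CGT}, but not the better one of \cite{Wa}. We do not discuss the one dimensional statement in the appendix of \cite{MZ}.
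\end{remark}

We now describe the argument. Let $u_\eps$ be the mollification of $u$ at scale $\eps$. For $H^s$ data, $E(u_\eps(0))\lesssim\eps^{2s-2}$. We propagate this bound \emph{simultaneously for all} $0<\eps\le\mu$, where $\mu$ is small. Taken together, these bounds show that $u(\cdot-h)-u$ is $O(\eps^s)$ in $L^2$ for $|h|\le\eps$. This function is a difference of two solutions, so its Strichartz norms can be estimated without differentiating $f$. The main term in the increment of $E(u_\eps)$ is $\eps^{-2}$ times a cubic expression in such differences. It therefore has size $\eps^{3s-2}$, times a power of $\mu^{s-1}$ supplied by the Morawetz estimate. The spare factor $\eps^s$ closes the argument.

Several of the ideas are borrowed. The coupling of an almost conservation law with the Morawetz estimate comes from \cite{CKSTT04}. The cubic bound for the flux of a mollified energy is that of Constantin, E and Titi \cite{CET}; its Taylor expansion form for general nonlinearities can be found in \cite{GMS}. The closest earlier work on the Schr\"odinger equation is \cite{MMSZ}, where the same cancellation of the linear Taylor term is used for $d\ge3$, inside an I-operator built as an infinite convex combination of heat operators. Control of a Besov norm by a one-parameter family of conserved quantities is familiar for integrable equations \cite{KVZ}, and finite differences are classical in the local theory \cite{CW}. What we add is the observation that the family $E(u_\eps)$ controls its own increments. This makes the I-operator, its commutator estimates and the Strichartz bootstrap for $\nabla Iu$ unnecessary.

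Section 2 states the standard results that we use, namely the $H^1$ Cauchy theory and the Strichartz and interaction Morawetz estimates, and proves two elementary nonlinear estimates. Section 3 proves Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notations}
We fix $f$ and $s$ as in Theorem \ref{main}. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $f$, $s$ and the Lebesgue exponents involved. We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, $L^qL^r$ for $L^q_t(J;L^r_x(\R^2))$ when the time interval $J$ is understood, and $r'$ for the exponent dual to $r$. Sums over $j$ run over $\{1,2\}$.

Put $\tau_hv=v(\cdot-h)$ and $D_hv=\tau_hv-v$. Fix an even function $\phi\in C_c^\infty(\R^2)$, supported in the unit ball, with $\phi\ge0$ and $\int\phi=1$. Set
\[
\phi_\eps=\eps^{-2}\phi(\cdot/\eps),\qquad v_\eps=\phi_\eps*v .
\]
Then $\|v_\eps\|_r\le\|v\|_r$, and $\widehat{v_\eps}(\xi)=m(\eps\xi)\hat v(\xi)$ for the Schwartz function $m(\xi)=\int\phi(x)\cos(x\cdot\xi)\,dx$. It satisfies
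\begin{equation}\label{m}
m(\xi)\ge\tfrac12\quad\text{for }|\xi|\le1,\qquad |1-m(\xi)|\le\min\{2,|\xi|\}.
\end{equation}

Let $\sigma=\frac p{p+1}$, so that $\frac12<\sigma<s$. We use the Sobolev embedding
\begin{equation}\label{sob}
H^s\subset H^\sigma\subset L^r,\qquad 2\le r\le 2p+2,
\end{equation}
and the planar Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|v\|_r^r\lesssim\|\nabla v\|_2^{r-\rho}\,\|v\|_\rho^\rho,\qquad 2\le\rho\le r<\infty .
\end{equation}
By \eqref{sob}, $f$ maps $H^s$ continuously into $L^2$. A \emph{solution} on an interval $J$ is a function $u\in C(J;H^s)$ that satisfies Duhamel's formula for the equation in $L^2$. Spatial translates of solutions are solutions.

\subsection{Strichartz estimates}
Call $(q,r)$ \emph{admissible} if $\frac1q+\frac1r=\frac12$ and $2<q\le\infty$. The Strichartz estimates (see \cite{Ca,KT}) state the following. If $(i\partial_t+\Delta)w=F_1+F_2$ on $J$, $t_0\in J$, and $(q,r)$, $(q_j,r_j)$ are admissible, then
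\begin{equation}\label{str}
\|w\|_{L^qL^r}\lesssim\|w(t_0)\|_2+\sum_j\|F_j\|_{L^{q_j'}L^{r_j'}},
\end{equation}
uniformly in $J$. They yield the classical $H^1$ theory \cite{Ka,Ca}: for $u_0\in H^1$, problem \eqref{nls} has a unique solution $u\in C(\R;H^1)$, its mass and energy are conserved, and $u,\nabla u\in L^q_{\rm loc}(\R;L^r)$ for all admissible $(q,r)$. We call these the \emph{$H^1$ solutions}.

\subsection{Nonlinear estimates}
Given $a_1,a_2\in(1,\infty)$, define
\[
W_J(u)=\sum_j\int_J\big\||u(t)|^{p_j}\big\|_{a_j'}^{a_j}\,dt .
\]
The pairs $(q_j,r_j)=(2a_j',2a_j)$ are admissible, and H\"older's inequality gives
\begin{equation}\label{holder}
\big\||u|^{p_j}w\big\|_{L^{q_j'}L^{r_j'}}\le W_J(u)^{1/a_j}\|w\|_{L^{q_j}L^{r_j}} .
\end{equation}

\begin{lemma}[Differences of solutions]\label{diff}
Let $u,v$ be solutions on $J$ with $W_J(u)+W_J(v)\le L$, where $1\le L<\infty$. For $t_0\in J$ and admissible $(q,r)$ with $q<\infty$,
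\begin{align}
\|u-v\|_{L^\infty L^2}&\le e^{CL}\|u(t_0)-v(t_0)\|_2,\label{lip}\\
\|u-v\|_{L^qL^r}&\lesssim L^{1/q}\|u-v\|_{L^\infty L^2}.\label{poly}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $J$ is compact. Then all admissible norms of $w=u-v$ are finite by \eqref{str}, since $f(u)-f(v)\in L^1L^2$. For a small constant $\eta\in(0,1)$, cut $J$ into $O(L/\eta)$ intervals $J'$ with $W_{J'}(u)+W_{J'}(v)\le\eta$. On such an interval put
\[
S=\|w\|_{L^\infty L^2}+\|w\|_{L^qL^r}+\sum_j\|w\|_{L^{q_j}L^{r_j}} .
\]
Since $\big||u|^{p_j}u-|v|^{p_j}v\big|\lesssim(|u|^{p_j}+|v|^{p_j})|w|$, estimates \eqref{str} and \eqref{holder} give
\[
S\lesssim\|w(t_1)\|_2+\eta^{1/\max\{a_1,a_2\}}S\qquad\text{for every }t_1\in J'.
\]
For $\eta$ small, this means $S\lesssim\|w(t_1)\|_2$. Iterating over the intervals proves \eqref{lip}, and summing $q$-th powers proves \eqref{poly}.
\end{proof}

The next lemma is the Constantin--E--Titi estimate in the norms that we need.

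\begin{lemma}[Mollification]\label{cet}
Let $u\in C(J;H^1)$ with $J$ compact, and suppose that $\|D_hu\|_{L^3L^6}\le\omega$ for all $|h|\le\eps$. Then
\begin{align}
\|\Delta u_\eps\|_{L^3L^6}&\lesssim\eps^{-2}\omega,\label{lap}\\
\|f(u)_\eps-f(u_\eps)\|_{L^{3/2}L^{6/5}}&\lesssim\omega^2\sum_j\|u\|_{L^\infty L^{2p_j-2}}^{p_j-1}.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
Because $\Delta\phi_\eps$ has mean zero, $\Delta u_\eps=\int\Delta\phi_\eps(h)D_hu\,dh$. This gives \eqref{lap}.

For \eqref{comm}, put
\[
z_h=\tau_hu-u_\eps=D_hu-\int\phi_\eps(k)D_ku\,dk .
\]
Then $\|z_h\|_{L^3L^6}\le2\omega$ for $|h|\le\eps$, and $\int\phi_\eps(h)z_h\,dh=0$. Hence, with $f'$ the real differential of $f$,
\[
f(u)_\eps-f(u_\eps)=\int\phi_\eps(h)\big[f(\tau_hu)-f(u_\eps)-f'(u_\eps)z_h\big]dh .
\]
As a map of $\R^2$, $f$ is $C^2$ with $|f''(z)|\lesssim\sum_j|z|^{p_j-1}$. By Taylor's formula, the bracket is bounded by a constant times
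\[
\sum_j\big(|\tau_hu|+|u_\eps|\big)^{p_j-1}|z_h|^2 .
\]
Place the first factor in $L^\infty L^2$ and each copy of $z_h$ in $L^3L^6$, and integrate in $h$.
\end{proof}

The last tool is quoted from the literature.

\begin{lemma}[Interaction Morawetz estimate \cite{CGT,PV,GV}]\label{mor}
Every $H^1$ solution satisfies, on every interval $J$,
\[
\|u\|_{L^4L^8}^4\lesssim\|u_0\|_2^2\,\|u\|_{L^\infty\dot H^{1/2}}^2 .
\]
\end{lemma}

For one power this is \cite[Theorem 1.1]{CGT} combined with $\dot H^{1/2}\subset L^4$. For $H^1$ solutions with two powers, the underlying identity is justified in \cite[Proposition 2.1]{GV}. The nonlinearity contributes a nonnegative term to it. The boundary term does not involve $f$ and is bounded exactly as for one power; see also \cite[Appendix 1]{GV}.

\section{Proof of Theorem \ref{main}}

Fix $A>0$ and consider data with $\|u_0\|_{H^s}\le A$. From now on, implicit constants may also depend on $A$. They never depend on the scales $\eps,\mu,\delta$, on the time interval, or on an $H^1$ norm.

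Since $|\xi||m(\eps\xi)|\lesssim\eps^{s-1}|\xi|^s$, and since \eqref{sob} bounds the potential energy, there is $K=K(A)>0$ such that
\begin{equation}\label{init}
E\big((u_0)_\eps\big)\le K\eps^{2s-2},\qquad 0<\eps\le1 .
\end{equation}

\subsection{Almost conservation law}
Let $0<\mu\le1$ and put $\Lambda=\mu^{s-1}\ge1$. We first record what bounds of the type \eqref{init} imply at a fixed time.

\begin{lemma}\label{static}
Suppose that $v\in H^1$, $\|v\|_2\le A$, and $E(v_\eps)\le3K\eps^{2s-2}$ for all $0<\eps\le\mu$. Then
\begin{align}
\|D_hv\|_2&\lesssim\eps^s, &&|h|\le\eps\le\mu,\label{s1}\\
\|v\|_{\dot H^{1/2}}^2&\lesssim\Lambda,\label{s2}\\
\|v\|_r^r&\lesssim\Lambda^{\max\{2,\,r-p\}}, &&2\le r\le2p+2.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{m} and Plancherel's theorem,
\[
\int_{|\xi|\le N}|\xi|^2|\hat v|^2d\xi\lesssim\|\nabla v_{1/N}\|_2^2\lesssim N^{2-2s}\qquad\text{for all }N\ge1/\mu .
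\]
Let $\eps\le\mu$ and $\gamma\in\{0,\sigma\}$. Apply this bound with $N=2^k/\eps$, on the ball $|\xi|\le1/\eps$ for $k=0$ and on the shell $2^{k-1}<\eps|\xi|\le2^k$ for $k\ge1$. As $\gamma<s$, we get
\[
\int\min\{1,\eps|\xi|\}^2|\xi|^{2\gamma}|\hat v|^2d\xi\lesssim\sum_{k\ge0}(2^k/\eps)^{2\gamma-2s}\lesssim\eps^{2s-2\gamma}.
\]
The case $\gamma=0$ gives \eqref{s1}. The two cases with $\eps=\mu$, together with \eqref{m}, give $\|v-v_\mu\|_{H^\sigma}\lesssim1$. By \eqref{sob} and $\sigma>\frac12$, it remains to prove \eqref{s2} and \eqref{s3} for $v_\mu$. This function satisfies
\[
\|v_\mu\|_2\lesssim1,\qquad\|\nabla v_\mu\|_2\lesssim\Lambda,\qquad\|v_\mu\|_{p+2}^{p+2}\lesssim\Lambda^2 .
\]
The first two bounds give \eqref{s2}. For \eqref{s3}, use $|z|^r\le|z|^2+|z|^{p+2}$ when $r\le p+2$, and \eqref{gn} with $\rho=p+2$ otherwise.
\end{proof}

We now fix the exponents in $W_J$, together with auxiliary exponents $\rho_j$:
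\begin{equation}\label{aj}
(a_j,\rho_j)=
\begin{cases}
\big(\frac1{p_j-2},\ 2\big), & p_j\le\frac83,\\[3pt]
\big(\frac{3p_j-2}4,\ p_j+2\big), & p_j>\frac83 .
\end{cases}
\end{equation}
In both cases $a_j\ge\frac32$ and $a_jp_j=4+\rho_j(a_j-\frac32)$. Thus $p_ja_j'$ is the convex combination of $8$ and $\rho_j$ with weights proportional to $\frac12$ and $a_j-\frac32$, and H\"older's inequality gives
\begin{equation}\label{interp}
\big\||v|^{p_j}\big\|_{a_j'}^{a_j}=\Big(\int|v|^{p_ja_j'}\Big)^{a_j-1}\le\|v\|_8^4\Big(\int|v|^{\rho_j}\Big)^{a_j-\frac32}.
\end{equation}
Finally, set
\[
\alpha=\max\big\{1,\tfrac{3p}2-3\big\},\qquad\beta=\max\big\{1,\tfrac p2-1\big\}.
\]

\begin{proposition}[Energy increment]\label{increment}
Let $u$ be an $H^1$ solution with $\|u_0\|_{H^s}\le A$, and let $J=[0,T]$. Suppose that
\begin{equation}\label{hyp}
E(u_\eps(t))\le3K\eps^{2s-2}\qquad\text{for all }t\in J,\ 0<\eps\le\mu .
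\end{equation}
Then $W_J(u)\lesssim\Lambda^\alpha$, and for all $t\in J$ and $0<\eps\le\mu$,
\begin{equation}\label{inc}
\big|E(u_\eps(t))-E(u_\eps(0))\big|\lesssim\Lambda^{\alpha+\beta}\eps^{3s-2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{hyp} and conservation of mass, Lemma \ref{static} applies to $u(t)$ for each $t\in J$.

\smallskip
{\bf $\bullet$ The estimate of $W_J(u)$.} Lemma \ref{mor} and \eqref{s2} give
\begin{equation}\label{morL}
\|u\|_{L^4L^8}^4\lesssim\Lambda .
\end{equation}
Apply \eqref{interp} to $u(t)$. If $p_j\le\frac83$, the last factor is $O(1)$ by conservation of mass. Otherwise it is $O(\Lambda^{2a_j-3})=O(\Lambda^{3p_j/2-4})$ by \eqref{s3}. Integrating in time and using \eqref{morL}, we obtain $W_J(u)\lesssim\Lambda^\alpha$.

\smallskip
{\bf $\bullet$ The estimate of the differences.} Fix $\eps\le\mu$. Since $W_J(\tau_hu)=W_J(u)$, we may apply \eqref{poly} to the solutions $\tau_hu$ and $u$, with the admissible pair $(3,6)$. By \eqref{s1},
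\begin{equation}\label{omega}
\|D_hu\|_{L^3L^6}\lesssim\Lambda^{\alpha/3}\eps^s,\qquad|h|\le\eps .
\end{equation}

\smallskip
{\bf $\bullet$ The estimate of the increment.} The function $u_\eps$ belongs to $C^1(J;H^2)$ and solves $i\partial_tu_\eps=G+R$, where
\[
G=-\Delta u_\eps+f(u_\eps),\qquad R=f(u)_\eps-f(u_\eps).
\]
Therefore
\begin{equation}\label{flux}
\frac d{dt}E(u_\eps)=\operatorname{Re}\int\overline G\,\partial_tu_\eps\,dx=\operatorname{Im}\int\overline G\,R\,dx .
\end{equation}
By \eqref{s3} we have $\|u\|_{L^\infty L^{2p_j-2}}^{p_j-1}\lesssim\Lambda^\beta$. So Lemma \ref{cet} and \eqref{omega} give
\begin{equation}\label{two}
\|R\|_{L^{3/2}L^{6/5}}\lesssim\Lambda^{2\alpha/3+\beta}\eps^{2s},\qquad\|\Delta u_\eps\|_{L^3L^6}\lesssim\Lambda^{\alpha/3}\eps^{s-2}.
\end{equation}
The other part of $G$ is smaller. We use \eqref{gn} with $\rho=8$ and $r=6p_j+6$, then \eqref{hyp} and \eqref{morL}, and finally $\Lambda\le\eps^{s-1}$ and $p(1-s)<1$:
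\[
\|f(u_\eps)\|_{L^3L^6}^3\lesssim\sum_j\|\nabla u_\eps\|_{L^\infty L^2}^{3p_j-1}\|u\|_{L^4L^8}^4\lesssim\eps^{(s-1)(3p-1)}\Lambda\le\eps^{-3}.
\]
Since $\eps^{-1}\le\eps^{s-2}$, it follows that $\|G\|_{L^3L^6}\lesssim\Lambda^{\alpha/3}\eps^{s-2}$. Integrating \eqref{flux} and applying H\"older's inequality with \eqref{two} proves \eqref{inc}.
\end{proof}

\subsection{Global well-posedness}
We first bound $H^1$ solutions in terms of the $H^s$ norm of their data.

\begin{proposition}\label{global}
Every $H^1$ solution with $\|u_0\|_{H^s}\le A$ satisfies $W_\R(u)\le C(A)$.
\end{proposition}

\begin{proof}
If $p\le4$, then $\beta=1$ and $\alpha\le p-1$. If $p\ge4$, then $\alpha+\beta=2p-4$. Hence $1+\alpha+\beta\le\max\{p+1,2p-3\}$, and \eqref{range} gives
\[
\kappa:=1-(1-s)(1+\alpha+\beta)>0 .
\]
Consider
\[
B(t)=\sup_{0<\eps\le\mu}\eps^{2-2s}E(u_\eps(t)).
\]
This function is finite and continuous, because $u\in C(\R;H^1)$, mollification is a contraction on $H^1$, and $E$ is Lipschitz on bounded subsets of $H^1$. By \eqref{init}, $B(0)\le K$. If $B\le3K$ on $[0,T]$, then Proposition \ref{increment} shows that on $[0,T]$
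\[
B(t)\le K+C\Lambda^{\alpha+\beta}\mu^s=K+C\mu^\kappa ,
\]
where $C$ is independent of $\mu$ and $T$. Choose $\mu=\mu(A)\le1$ with $C\mu^\kappa\le K$. By continuity, $B(t)\le2K$ for all $t\ge0$. Proposition \ref{increment} now gives $W_{[0,T]}(u)\lesssim\Lambda^\alpha$ for every $T$, and $\Lambda$ depends only on $A$. Negative times are handled by considering $\overline{u(-t)}$.
\end{proof}

To pass to $H^s$ data, we use the seminorms
\[
[g]_\delta=\Big(\int_{|h|<\delta}\|D_hg\|_2^2\,\frac{dh}{|h|^{2+2s}}\Big)^{1/2},\qquad0<\delta\le1 .
\]
By Plancherel's theorem, the same integral over all of $\R^2$ is a constant multiple of $\|g\|_{\dot H^s}^2$. Consequently, for $g\in H^s$,
\begin{equation}\label{semi}
[g]_\delta\lesssim\|g\|_{H^s}\lesssim\delta^{-s}\|g\|_2+[g]_\delta,\qquad\lim_{\delta\to0}[g]_\delta=0 .
\end{equation}

Let $u,v$ be global solutions with $W_\R(u),W_\R(v)\le C(A)$. Applying \eqref{lip} to $\tau_hu$ and $u$, and integrating in $h$, gives
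\begin{equation}\label{tail}
\sup_{t\in\R}\,[u(t)]_\delta\lesssim[u_0]_\delta .
\end{equation}
The same holds for $v$. Applying \eqref{lip} to $u$ and $v$, and using \eqref{semi}, we get
\begin{equation}\label{stab}
\sup_{t\in\R}\|u(t)-v(t)\|_{H^s}\lesssim\delta^{-s}\|u_0-v_0\|_2+[u_0]_\delta+[v_0]_\delta .
\end{equation}

\smallskip
\emph{Existence.} Given $u_0$ with $\|u_0\|_{H^s}\le A$, let $u^n$ be the $H^1$ solution with data $(u_0)_{1/n}$. These data have $H^s$ norm at most $A$ and converge to $u_0$ in $H^s$. By Proposition \ref{global} and \eqref{stab},
\[
\limsup_{n,k\to\infty}\ \sup_{t\in\R}\|u^n(t)-u^k(t)\|_{H^s}\lesssim[u_0]_\delta\qquad\text{for every }\delta\in(0,1].
\]
Letting $\delta\to0$, we see that $u^n$ converges in $H^s$, uniformly in $t\in\R$, to some $u\in C(\R;H^s)$. Since $f:H^s\to L^2$ is continuous, $u$ solves \eqref{nls}. Fatou's lemma gives $W_\R(u)\le C(A)$, so \eqref{tail} and \eqref{stab} hold for the solutions just constructed.

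\smallskip
\emph{Bounds and continuity.} Taking $v=0$ and $\delta=1$ in \eqref{stab} gives the uniform $H^s$ bound. Letting $v_0\to u_0$ in $H^s$, and then $\delta\to0$, gives the continuity of the solution map.

\smallskip
\emph{Uniqueness.} Use Lemma \ref{diff} with $a_1=a_2=2$ in place of \eqref{aj}. For this choice $W_J(u)=\sum_j\int_J\|u\|_{2p_j}^{2p_j}dt$. By \eqref{sob}, this is finite for every $u\in C(J;H^s)$ when $J$ is compact. So \eqref{lip} shows that two solutions with the same data coincide.

\subsection{Scattering}
We return to the exponents \eqref{aj}. Let $u$ be the solution constructed above, so that $W_\R(u)<\infty$. By \eqref{poly} with $v=0$, $u$ belongs to $L^{q_j}(\R;L^{r_j})$. By \eqref{holder}, $|u|^{p_j}u$ then belongs to $L^{q_j'}(\R;L^{r_j'})$.

Put $g(t)=e^{-it\Delta}u(t)$. Duhamel's formula and \eqref{str} give
\[
\|g(t_2)-g(t_1)\|_2\lesssim\sum_j\big\||u|^{p_j}u\big\|_{L^{q_j'}([t_1,t_2];L^{r_j'})},
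\]
which tends to zero as $t_1,t_2\to+\infty$. The free propagator is unitary and commutes with translations, so $[g(t)]_\delta=[u(t)]_\delta$. By \eqref{semi} and \eqref{tail},
\[
\limsup_{t_1,t_2\to+\infty}\|g(t_2)-g(t_1)\|_{H^s}\lesssim[u_0]_\delta\qquad\text{for every }\delta\in(0,1].
\]
Letting $\delta\to0$, we conclude that $g(t)$ has a limit $u_+$ in $H^s$ as $t\to+\infty$. As $e^{it\Delta}$ is an isometry of $H^s$, this limit is the unique state with $\|u(t)-e^{it\Delta}u_+\|_{H^s}\to0$. The same argument as $t\to-\infty$ produces $u_-$, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, Internat. Math. Res. Notices (1998), no. 5, 253--283.

\bibitem{Ca} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

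\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. 62 (2009), 920--968; arXiv:0807.0871.

\bibitem{CKSTT02} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.

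\bibitem{Do} B. Dodson, Global well-posedness and scattering for nonlinear Schr\"odinger equations with algebraic nonlinearity when $d=2,3$ and $u_0$ is radial, Camb. J. Math. 7 (2019), 283--318.

\bibitem{GV} J. Ginibre and G. Velo, Quadratic Morawetz inequalities and asymptotic completeness in the energy space for nonlinear Schr\"odinger and Hartree equations, Quart. Appl. Math. 68 (2010), 113--134; arXiv:0807.0367.

\bibitem{GMS} P. Gwiazda, M. Mich\'alek and A. \'Swierczewska-Gwiazda, A note on weak solutions of conservation laws and energy/entropy conservation, arXiv:1706.10154.

\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018), 1062--1090.

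\bibitem{MMSZ} Z. Ma, C. Miao, Y. Song and J. Zheng, Global well-posedness and scattering for the defocusing nonlinear Schr\"odinger equation below energy space, arXiv:2609.29840.

\bibitem{MZ} C. Miao and J. Zheng, Scattering theory below energy space for two dimensional nonlinear Schr\"odinger equation, arXiv:1410.2384.

\bibitem{Na} K. Nakanishi, Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2, J. Funct. Anal. 169 (1999), 201--225.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{SZ} Q. Su and Z. Zhao, Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$, arXiv:2609.24830.

\bibitem{VZ} M. Visan and X. Zhang, Global well-posedness and scattering for a class of nonlinear Schr\"odinger equations below the energy space, Differential Integral Equations 22 (2009), 99--124.

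\bibitem{Wa} J. Wang, Global well-posedness and scattering for defocusing nonlinear Schr\"odinger equations on $\R^2$ at almost critical regularity, arXiv:2612.17276.

\end{thebibliography}

\end{document}
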